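\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\DRbar}{\overline{\mathcal{DR}}}
\newcommand{\vDR}{\mathsf{DR}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Double ramification loci in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pointed curves carrying a rational function with prescribed divisor form a locus of codimension $g$ in $\M_{g,n}$, defined over the integers. For $g=2$ we compute the class of its closure over every field and for every divisor. In every genus we determine the primes at which the class differs from the complex one. For $g\geq4$ and $p\geq5$, they are exactly the primes not exceeding the degree of the function. In genus $3$ and $4$ we compute the difference in the first cases where it appears.
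\end{abstract}

\maketitle

Fix $g\geq1$ and a vector $a=(a_1,\dots,a_n)$ of non-zero integers with sum zero, and let $d$ be the sum of its positive entries. The \emph{double ramification locus} $\DR_g(a)\subset\M_{g,n}$ is the zero scheme of the section $\OO_C(\sum a_ix_i)$ of the universal Jacobian. Its points are the curves carrying a function of degree $d$ with divisor $\sum a_ix_i$. It is defined over $\mathbb Z$ and has codimension $g$ over every field. We study the class of its closure $\DRbar_g(a)$ in $\Mbar_{g,n}$.

This class differs by boundary terms from the \emph{double ramification cycle} $\vDR_g(a)$. The latter is given by Pixton's formula (\cite{JPPZ}) in all characteristics, since it can be constructed over $\mathbb Z$ (\cite{Hol}). Over $\mathbb C$, the class of the closure is tautological and can be found recursively (\cite{FP}), and Nesterov and Schimpf relate the two classes by a wall-crossing formula (\cite{NS}). For $g=2$ and $a=(d,-d)$, Tarasca showed in \cite{Tar} that the complex class is
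\begin{multline*}
T(d)=(d^2-1)\bigg[\frac{d^2}{2}\psi_1\psi_2+\frac{2-d^2}{4}(\psi_1^2+\psi_2^2)\\
+(\psi_1+\psi_2)\left(-\frac{3d^2+2}{20}\delta_{1,1}+\frac{d^2-6}{10}\Big(\delta_{1,2}+\frac{\delta_0}{12}\Big)\right)\bigg].
\end{multline*}

These computations go through admissible covers, and their results remain valid in characteristic $p>d$ by \cite{ACV}. When $p\leq d$, a limit of covers may be inseparable on some components. Degenerations of this kind are studied in \cite{AO,BW,BT,Hip,Mau}, mostly for Galois covers or covers of degree $p$. We know of no earlier computation of the classes in this range.

Our first result extends Tarasca's theorem to all characteristics.

\begin{thm}\label{total}
Let $d\geq2$, and let $q=p^e$ be the largest power of the prime $p$ dividing $d$. In characteristic $p$,
\begin{multline*}
\left[\DRbar_2(d,-d)\right]=T(d)-(q^2-1)(\delta_{22}+\delta_{11|})+(q-1)\lambda\delta_2\\
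-\left(ed^2\,\frac{p-1}{p}-q^2+1\right)\tau-\frac{q^2-1}{12(p+1)}\,\delta_{01|},
\end{multline*}
where $\tau=\delta_{1,2}\delta_2+2\delta_{11|}+\frac1{12}\delta_{01|}$.
\end{thm}

\noindent The notation is that of \cite{Tar}. The divisor $\delta_0$ consists of curves with a non-separating node, $\delta_{1,1}$ and $\delta_{1,2}$ of pairs of elliptic curves with the markings apart or together, and $\delta_2$ of curves with a rational tail. The class $\delta_{22}$ is $\delta_2$ decorated with the $\psi$-class of the genus $2$ component. In $\delta_{11|}$, a rational component carries all the markings and two elliptic tails. In $\delta_{01|}$, a nodal rational component carries the markings and one elliptic tail.

Theorem \ref{total} follows from a formula for all $a$. For an integer $m\neq0$, let $q(m)$ be the largest power of $p$ dividing $m$, with $q(m)=1$ in characteristic zero. For a non-empty $I\subset\{1,\dots,n\}$, put
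\[
a_I=\sum_{i\in I}a_i,\qquad q_I=\min_{i\in I}q(a_i),\qquad q=q_{\{1,\dots,n\}}.
\]
Let $\iota\colon\Mbar_{2,1}\times\Mbar_{0,n+1}\to\Mbar_{2,n}$ be the gluing map, with image $\Delta$, and let $\psi$ and $\psi_\star$ be the cotangent classes at the node on the two factors. Let $D_J$ be the boundary divisor of $\Mbar_{0,n+1}$ on which one component carries exactly the markings in $J$ and the gluing point. Let $\beta_I$ be the class of the stratum of genus $2$ curves with two rational tails, marked by $I$ and $I^c$. Finally, let $\mathsf E\colon A^1(\Mbar_{1,n})\to A^2(\Mbar_{2,n})$ be the operation of pulling back to $\Mbar_{1,n+1}$ and attaching an arbitrary elliptic tail at the new point.

\begin{thm}\label{genus2}
Work over any field. If $q=1$, then
\begin{multline*}
\left[\DRbar_2(a)\right]=\vDR_2(a)-\mathsf E\left(\vDR_1(a)-\delta_{0,\{1,\dots,n\}}\right)-\delta_{11|}\\
-\iota_*\Big(\psi-\lambda+2\psi_\star+\sum_{q_J>1}(q_J-2)D_J\Big)-\sum_{\substack{\{I,I^c\}\\ a_I=0}}q_Iq_{I^c}\,\beta_I ,
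\end{multline*}
where $I$, $I^c$, $J$ are non-empty. If $q>1$, then
\begin{multline*}
\left[\DRbar_2(a)\right]-p^2\left[\DRbar_2(a/p)\right]=\vDR_2(a)-p^2\,\vDR_2(a/p)\\
-\mathsf E\big(\vDR_1(a)-p\,\vDR_1(a/p)\big)-q(p-1)\,\iota_*\lambda,
\end{multline*}
and this is the class of the closure of the locus where the function is separable.
\end{thm}

The separable locus is smooth. Adding the classes of the separable loci for $a,a/p,\dots,a/q$ therefore gives the class of $\DRbar_2(a)$ with its reduced structure.

We now turn to arbitrary genus. The stack $\DR_g(a)$ is flat over $\mathbb Z$, being a relative local complete intersection. Take its closure over $\mathbb Z$ and then reduce modulo $p$. The resulting cycle is the sum of the closure in characteristic $p$ and of an effective cycle $V_p$ supported on the boundary. Thus, in characteristic $p$,
\[
\left[\DRbar_g(a)\right]=(\text{the complex formula})-[V_p].
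\]
As the coarse moduli space is projective, the complex formula is valid if and only if $V_p=0$. We decide this for all $g$, $a$ and $p$.

\begin{thm}\label{primes}
The cycle $V_p$ is non-zero if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p$ divides all the $a_i$;
\item[(b)] $g\geq2$, and either $q(a_i)\geq3$ for some $i$, or $a_I=0$ and $q_I>1$ for some non-empty $I$;
\item[(c)] $g\geq3$, and $q(a_I)\geq4$ for some $a_I\neq0$;
\item[(d)] $g\geq4$, and either $q(a_I)\geq3$ for some $a_I\neq0$, or $q(m)\geq4$ for some $1\leq m\leq d$;
\item[(e)] $g\geq5$, and $q(m)\geq3$ for some $1\leq m\leq d$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $p\geq5$. The complex formula for the class of $\DRbar_g(a)$ fails in characteristic $p$ exactly when
\[
\begin{array}{ll}
p\text{ divides every entry of }a,&\text{for }g=1;\\
p\text{ divides some entry of }a,&\text{for }g=2;\\
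p\text{ divides some non-zero partial sum of }a,&\text{for }g=3;\\
p\leq d,&\text{for }g\geq4.
\end{array}
\]
\end{cor}

So the bound $p>d$ coming from admissible covers is sharp from genus $4$ on, apart from the exceptions at $p=2,3$ listed in Theorem \ref{primes}.

The corrections that first appear in genus $3$ and $4$ can also be computed. Let $\Theta_I\subset\Mbar_{3,n}$ be the stratum of chains of three rational curves, with the ends marked by $I$ and $I^c$ and a genus $3$ tail on the middle one. Let $\Theta'_I\subset\Mbar_{4,n}$ be the stratum where, in addition, the two ends meet at a node. Write $x_+=\max(x,0)$.

\begin{thm}\label{genus34}
If $g=3$ and $p$ divides no $a_i$, then
\[
V_p=\sum_{a_I>0}(q(a_I)-3)_+\,\Theta_I .
\]
If $g=4$ and $p$ divides no non-zero $a_I$, then
\[
V_p=\sum_{a_I>0}\ \sum_{m=1}^{a_I-1}(a_I-m)\,(q(m)-3)_+\,\Theta'_I .
\]
\end{thm}

For $a=(d,-d)$ and $p\nmid d$, there is thus no correction in genus $3$. In genus $4$ the correction is a single stratum, with coefficient $\sum_{m<d}(d-m)(q(m)-3)_+$. We do not obtain a formula for the non-zero cycles $V_p$ in genus $g\geq3$ beyond Theorem \ref{genus34}, and we do not know whether they are always tautological.

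The proofs combine two dimension estimates (\S\ref{moduli}) with local equations along contracted subcurves (\S\ref{local}). Theorems \ref{total} and \ref{genus2} are proved in \S\ref{two}, Theorem \ref{primes} in \S\S\ref{good} and \ref{bad}, and Theorem \ref{genus34} in \S\ref{mult}. Twisted functions, used below, appear in Benirschke's description of the complex closure (\cite{Ben}). The idea of dividing local equations by smoothing parameters is taken from the work of Hu and Li on stable maps of genus one (\cite{HL}).

We work on stacks, with rational Chow groups.

\section{Counting moduli}\label{moduli}

The \emph{codimension} of a stable pointed curve is that of the closure of its moduli point over the prime field. Curves are taken over algebraically closed fields. A non-constant function on a smooth curve can be written as $f=f_1^r$, where the \emph{separable part} $f_1$ is separable and $r$ is the inseparable degree.

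For a pointed curve $(Z,y)$ with a local coordinate $z$ at $y$, let $\ee_m\in H^1(Z,\OO_Z)$ be the class of the polar part $z^{-m}$. Linear relations among the $\ee_m$ are the polar parts of functions regular away from $y$.

\begin{lem}\label{jets}
Consider smooth curves of genus $h$ with distinct points $x_1,\dots,x_l$, $y_1,\dots,y_m$ and a non-constant function $f$ of inseparable degree $r$. Require $f$ to have a prescribed finite value and ramification index $r\nu_j$ at $y_j$. Put $N=\dim\M_{h,l+m}$.
\begin{enumerate}
\item[(i)] If $f$ has prescribed divisor $\sum b_ix_i$, these data depend on at most $N-h+1-\sum\nu_j$ parameters. For $r=1$ they form a smooth stack.
\item[(ii)] If only the polar divisor $\sum b_ix_i$ is prescribed, with $b_i\geq0$ and degree $\delta$, they depend on at most $N-h+1+\delta/r-\sum\nu_j$ parameters.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] Let $r>s\geq0$, where $r=s+1$ or $r$ is a power of $p$. The locus in $\M_{h,1}$ where $\ee_1,\dots,\ee_s,\ee_r$ are dependent has codimension at least $h-s$.
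\end{enumerate}
\end{lem}

\begin{proof}
Let $f_1\colon C\to\mathbb P^1$ be separable of degree $\delta_1$, and let $D$ be a large multiple of the sum of the chosen points. The deformations of $(C,D,f_1)$ which fix $D$ and $f_1|_D$ are governed by the complex $T_C(-D)\to f_1^*T_{\mathbb P^1}(-D)$. This map is injective, with cokernel of length $2h-2+2\delta_1$. Hence the map sending $f_1$ to its jets along $D$ is smooth. A smooth, coordinate-independent condition of codimension $c$ on the jets therefore defines a smooth stack of dimension $2h-2+2\delta_1+l+m-c$.

Apply this to the separable part of $f$. In (i) we have $c=2\delta_1+\sum\nu_j$, and in (ii) we have $c=\delta_1+\sum\nu_j$.

In (iii), a relation gives a function with polar part in $\langle z^{-1},\dots,z^{-s},z^{-r}\rangle$. This space does not depend on $z$. The separable part of the function has its polar part in a space of the same kind, of dimension at most $s+1$, so $c\geq2\delta_1-s-1$. There are at most $2h+s$ parameters, and two of them come from affine transformations of the function.
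\end{proof}

A \emph{twisted function} on a stable pointed curve $C$ consists of a non-zero rational function $f_v$ on the normalization of each component $v$, subject to the following conditions.
\begin{itemize}
\item The order at $x_i$ is $a_i$, and all other zeros and poles lie over nodes.
\item The two orders at a node are opposite. If they are zero, the node is called \emph{horizontal}, and the two values agree.
\item The components can be given real levels, so that a horizontal node joins equal levels, while any other node joins distinct levels and is a zero on the lower one.
\end{itemize}
A limit of curves in $\DR_g(a)$ over a discrete valuation ring carries a twisted function. The level of $v$ is the order of the function along $v$, and $f_v$ is its leading term.

Call $v$ \emph{active} if $f_v$ is non-constant, and separable or inseparable according as $f_v$ is. A \emph{contracted part} is a connected component $Z$ of the union of the other components. It contains no marking, and we regard it as a stable curve marked by the nodes where it meets active components. Let $h(Z)$ be its arithmetic genus. Let $\mu(Z)$ be the sum of the ramification indices of the $f_v$ at these nodes, and let $\nu(Z)$ be the same sum for their separable parts. Put
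\[
\varepsilon(Z)=\nu(Z)-h(Z)+\codim Z .
\]
Let $c$ be the number of connected components left after normalizing the non-horizontal nodes. Let $c'$ be the number of horizontal nodes with both branches active, and put $\rho=c-1+c'$. Note that $C$ is smooth if $\rho=0$ and there is no contracted part.

\begin{prop}\label{count}
A curve $C$ with a twisted function satisfies
\[
\codim C\geq g+\rho+\sum_Z\varepsilon(Z).
\]
\end{prop}

\begin{proof}
Collapse each contracted part to a vertex of the dual graph, and say that $N_0$ vertices and $N_1$ edges remain. If $g_v$ are the geometric genera of the active components, then
\[
g=\sum g_v+\sum h(Z)+N_1-N_0+1.
\]
Let each $Z$ vary in the closure of its moduli point. Choose a value on each $Z$ and at each of the $c'$ nodes, and apply Lemma \ref{jets}(i) to each active component. The curves with twisted function of the given type depend on at most
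\[
\dim\Mbar_{g,n}-N_1+N_0-\sum g_v-c'-\sum_Z\big(\nu(Z)+\codim Z\big)
\]
parameters. Rescaling the function accounts for $c$ of them.
\end{proof}

For limits of smooth curves, the contracted parts are themselves special.

\begin{prop}\label{limit}
Suppose that the twisted function, in characteristic $p$, is a limit of functions on smooth curves. Assume that $h(Z)\leq4$, or $p>d$, or $p=2$ and $d\leq3$. Then
\[
\varepsilon(Z)\geq1+\nu(Z)-\mu(Z).
\]
\end{prop}

\begin{proof}
Let the family be defined over a complete discrete valuation ring with uniformizer $\pi$. We prove a statement suited to induction.

Let $Z$ be a connected unmarked subcurve of genus $h$, meeting the rest of $C$ at nodes $y_i$. Let $\varphi$ be a non-constant function on the generic fibre, none of whose poles specializes to $Z$. At $y_i$ write the family as $zw=t$, with $z$ a coordinate on $Z$, and expand
\[
\varphi=\sum_{m\geq1}\gamma_mw^m+\sum_{m\geq0}b_mz^m .
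\]
Suppose that we are given $\mu_i\geq1$ with $|\gamma_m|\leq|\gamma_{\mu_i}|\neq0$ for $m\geq\mu_i$. Put $\mu=\sum\mu_i$. We claim that
\begin{equation}\label{claim}
\codim Z\geq h+1-\mu
\end{equation}
if $\mu<p$, or if $p=2$ and $\mu\leq3$, or if $Z$ has at most one node.

The hypotheses are invariant under affine transformations of $\varphi$. By repeatedly subtracting constants and dividing by $\pi$, we arrange that $\varphi$ reduces to a non-constant regular function $u$ on $Z\setminus\{y_i\}$. The process stops because $\varphi$ is not constant. The coefficient $\gamma_mt^m$ of $z^{-m}$ is integral for $m=\mu_i$, hence divisible by $\pi$ for $m>\mu_i$. So $u$ has a pole of order at most $\mu_i$ at $y_i$.

Let $\delta_v$ and $r_v$ be the degrees and inseparable degrees of $u$ on the components where it is non-constant. Let $Z'$ run over the parts contracted by $u$, and define $\mu(Z')$ and $\nu(Z')$ using the nodes where $Z'$ meets those components. Repeat the count of Proposition \ref{count} with Lemma \ref{jets}(ii), and with the affine group in place of rescaling. We get
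\[
\codim Z\geq h+1-\sum_v\frac{\delta_v}{r_v}+\sum_{Z'}\big(\nu(Z')-h(Z')+\codim Z'\big).
\]
Each $Z'$ satisfies the hypotheses of the claim, with $\mu$ replaced by $\mu(Z')+\sum_{y_i\in Z'}\mu_i$. This number is at most $\mu$, because $\mu(Z')\leq\sum\delta_v$ and
\[
\sum_v\delta_v+\sum_{Z'}\sum_{y_i\in Z'}\mu_i\leq\mu .
\]
By induction on the number of components,
\[
\codim Z-(h+1-\mu)\geq\sum_v\Big(\delta_v-\frac{\delta_v}{r_v}\Big)+\sum_{Z'}\big(1+\nu(Z')-\mu(Z')\big).
\]
If $\mu<p$, then $\mu(Z')=\nu(Z')$. If $p=2$ and $\mu\leq3$, then $\mu(Z')-\nu(Z')\leq1$. If $Z$ has at most one node, there is at most one $Z'$, and $\mu(Z')-\nu(Z')\leq\sum(\delta_v-\delta_v/r_v)$. This proves the claim.

Inequality \eqref{claim} also holds whenever $h\leq4$. Indeed, the case $\mu\leq2$ is covered by the claim. For $\mu\geq3$ the right side is at most $2$, so only curves with at most one node need to be considered.

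Now let $Z$ be a contracted part, let $\varphi$ be the given function scaled to be a unit along $Z$, and let the $\mu_i$ be the ramification indices. The degrees of the $f_v$ on one level add up to at most $d$, by the fundamental inequality for extensions of the Gauss valuation. So $\mu(Z)\leq d$, and \eqref{claim} gives the statement.
\end{proof}

\section{Equations along a contracted part}\label{local}

Let $C$ be a curve over $k$ with a twisted function. Let $S_0$ be its universal deformation space over the Witt ring of $k$, or over $k$ in characteristic zero. We present the deformation by formal plumbing, with an equation $zw=t$ at each node. We need two cases:
\begin{itemize}
\item all non-horizontal nodes are separating;
\item there are three non-horizontal nodes, forming a triangle. Two of them, with parameters $s_1,s_2$, lie on the middle level and have order $m$. The third, with parameter $s_3$, has order $m'$.
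\end{itemize}

Define a line bundle $L$ on the family as follows. Away from the non-horizontal nodes of $C$ it is $\OO(-\sum a_ix_i)$. At a node where the twisted function has order $j$ on the $z$-branch, it has a generator glued to $z^j$ on one side and to $w^{-j}$ on the other. In the first case put $S=S_0$. In the second, multiply one gluing by a new invertible variable $u$, and let $S$ be the hypersurface
\[
(s_1s_2)^m=u\,s_3^{m'},
\]
completed at the value $u_0$ for which the $f_v$, suitably rescaled, trivialize $L|_C$. These are the charts of \cite{Hol}, without normalization. Multiplication by suitable monomials in the smoothing parameters identifies $L$ with $\OO(-\sum a_ix_i)$ on the smooth fibres.

Let $X\subset S$ be the scheme where $L$ is trivial, and let $\mm$ be the maximal ideal of $S$. The scheme $X$ embeds in $S_0$, since $u$ is a coordinate on the toric part of $\operatorname{Pic}^0(C)$. Its points are curves with twisted functions specializing to the given one. A component of such a curve whose specialization contains an active component $v$ is active, with inseparable degree at most that of $f_v$.

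Choose a divisor $B$ of $g$ general sections with $H^1(C,\OO(B))=0$. Then $H^0(L(B))$ is free of rank one, generated by a section $\varphi$ lifting the trivialization of $L|_C$. The scheme $X$ is cut out by the $g$ residues of $\varphi$ along $B$.

Let $Z$ be a contracted part attached along separating nodes. It carries $h(Z)$ points of $B$. At each attaching node, with $z$ the coordinate on $Z$, write
\[
\varphi=\sum_{j\geq1}\gamma_jw^j+\sum_{j\geq0}b_jz^j.
\]
Apply the residue theorem on the deformation of $Z$ to $\varphi\eta$, for $\eta$ in a basis of sections of the dualizing sheaf. The values of these sections at $B\cap Z$ form an invertible matrix. So the $h(Z)$ equations coming from $B\cap Z$ are equivalent to
\begin{equation}\label{eq}
\sum_{\text{nodes}}\ \sum_{j\geq1}\gamma_j\,t^j\,\ee_j=0\qquad\text{in }H^1(Z,\OO_Z).
\end{equation}

Suppose that beyond each of these nodes lies a tree of rational curves. Choose $w$ so that $1/w$ is regular on the tree away from the node, and let $\xi_i$ be its value at $x_i$. Along the tree, $L$ is trivialized by
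\[
f=\prod(1-\xi_iw)^{a_i}=1+\sum_{j\geq1}c_jw^j.
\]
The functions on the formal neighbourhood of the tree are the power series in $z=t/w$. Hence $\varphi=f\cdot\Psi(z)$, where $\Psi$ is a non-zero constant modulo $\mm$. Then \eqref{eq} becomes
\begin{equation}\label{eqtree}
\sum_{\text{nodes}}\ \sum_{j\geq1}c_j\,t^j\,\tilde\ee_j=0,
\end{equation}
where $\tilde\ee_j$ is the class of $\Psi z^{-j}$. Modulo $\mm$, it is a non-zero multiple of $\ee_j$.

\section{Subtracting the boundary in genus $2$}\label{two}

We work over a field. Let $U\subset\Mbar_{g,n}$ be the open set of curves whose non-separating nodes are self-nodes. The Abel--Jacobi section extends over $U$ to a section $\sigma_a$ of the semiabelian Jacobian. Let $X(a)$ be its zero scheme.

We use the following result of \cite{Hol}. Over $\mathbb Z$, and compatibly with base change, $\sigma_a$ extends to a stack birational to $\Mbar_{g,n}$ and isomorphic to it over $U$. Its zero scheme there is proper over $\Mbar_{g,n}$, and $\vDR_g(a)$ is the push-forward of the refined pull-back of the zero section. By the construction of the extension, the curves in this zero scheme carry twisted functions.

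\subsection{The residual scheme}
Let $g=2$, and let $C$ be a curve of codimension at most $2$ with a twisted function. If $C\notin\Delta$, then all $\varepsilon(Z)\geq0$. By Proposition \ref{count}, $\rho$ and all $\varepsilon(Z)$ vanish, and $C$ is a general point of one of the following:
\begin{enumerate}
\item a component of $\DR_2(a)$;
\item a component of the locus of curves in $\DR_1(a)$ with an elliptic tail attached;
\item the stratum $\delta_{11|}$;
\item a stratum $\beta_I$ with $a_I=0$.
\end{enumerate}
These points lie in $U$, as do the points of $\Delta$ of codimension at most $2$. So the cycle $\vDR_2(a)$ is determined by its restriction to $X(a)$.

We shall see that $X(a)$ contains $\Delta$ with multiplicity $q$. The residual scheme $Y(a)$ then has codimension two. The normal bundle of the zero section has first Chern class $-\lambda$, and the residual intersection formula \cite[\S9.2]{Ful} gives
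\begin{equation}\label{residual}
\vDR_2(a)=(-\lambda-q\Delta)\cdot q\Delta+\big[\,\overline{Y(a)}\,\big].
\end{equation}

\begin{prop}\label{tame}
If $q=1$, then $\Delta$ has multiplicity one in $X(a)$, and $\big[\,\overline{Y(a)}\,\big]$ equals
\[
\left[\DRbar_2(a)\right]+\mathsf E\left[\DRbar_1(a)\right]+\delta_{11|}+\sum_{\substack{\{I,I^c\}\\a_I=0}}q_Iq_{I^c}\beta_I+\iota_*\Big(\psi_\star+\sum_{q_J>1}(q_J-2)D_J\Big).
\]
\end{prop}

\begin{proof}
The stacks $\DR_2(a)$ and $\DR_1(a)$ are smooth by Lemma \ref{jets}(i). In cases (2) and (3) the function is unramified at each elliptic tail, so \eqref{eq} reads $t=0$. Hence the multiplicity is one in cases (1)--(3).

In case (4), the leading terms of \eqref{eqtree} at the two nodes are unit multiples of $t_1^{q_I}\tilde\ee_{q_I}$ and $t_2^{q_{I^c}}\tilde\ee_{q_{I^c}}$. Say $q_{I^c}=1$. The first vector is non-zero by Lemma \ref{jets}(iii). The direction of the second is the canonical image of a general point of $Z$. So they are independent, and the ideal is $(t_1^{q_I},t_2^{q_{I^c}})$.

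Along $\Delta$ the equation is $t(c_1\tilde\ee_1+c_2t\tilde\ee_2+\cdots)=0$, and $\ee_1\neq0$ if $Z$ has at most one node. The form $c_1\,dw$, with $c_1=-\sum a_i\xi_i$, is a non-zero section of the cotangent line on $\Mbar_{0,n+1}$. So $\Delta$ has multiplicity one, and the components of $Y(a)$ in $\Delta$ lie over the zeros of $c_1$.

The section $c_1$ vanishes simply along a hyperplane section $\Gamma$ of $\M_{0,n+1}$, which may be empty. Near $D_J$ we can write $\xi_i=s\xi_i'$ for $i\notin J$, where $s=0$ defines $D_J$. This shows that $c_1$ vanishes along $D_J$ exactly when $q_J>1$, and then simply. Thus
\[
\psi_\star=\overline\Gamma+\sum_{q_J>1}D_J.
\]
At the general point of one of these divisors, let $\mu$ be the ramification index of $f$ at the node. We have $\mu=2$ on $\Gamma$ by Lemma \ref{jets}(i), and $\mu=q_J$ on $D_J$. Then $c_j\in(c_1)$ for $j<\mu$, and $c_\mu$ is a unit. The vectors $\ee_1,\ee_\mu$ are independent on a general $(Z,y)$ by Lemma \ref{jets}(iii). So the ideal of $Y(a)$ is $(c_1,t^{\mu-1})$, and the contribution of $\Delta$ to $Y(a)$ is $\iota_*(\overline\Gamma+\sum(q_J-1)D_J)$.
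\end{proof}

\begin{prop}\label{wild}
If $q>1$, then $\Delta$ has multiplicity $q$ in $X(a)$. At every point of $X(a/p)$ of codimension two, the length of $Y(a)$ is $p^2$ times that of $Y(a/p)$.
\end{prop}

\begin{proof}
Where the Jacobian is ordinary, the Verschiebung is \'etale, so the kernels of $p$ and of Frobenius agree near the zero section. At an ordinary point of $X(a/p)$, the ideal of $X(a)$ is therefore generated by the $p$-th powers of the equations of $X(a/p)$. This gives the multiplicity of $\Delta$ by induction. Since Frobenius is flat on a regular local ring, it also gives the statement on lengths at ordinary points.

The general point of a boundary stratum is ordinary. The points (2) are ordinary: the fibres of $\DR_1(a)\to\M_{1,1}$ have dimension $n-2$, so every component dominates.

For the points (1), it is enough to show that on any smooth curve $C$ of genus $2$ the equation $\sum a_ix_i\sim0$ holds on no divisor $F\subset C^n$ other than a diagonal. For $n=2$, the difference map is quasi-finite off the diagonal. For $n\geq3$, forgetting $x_3$ is finite on $F$, so $F$ surjects onto the first two factors. The fibres of $F$ over $(x_3,\dots,x_n)$ would then cover $C^2$ by curves contracted by $(x_1,x_2)\mapsto\OO(a_1x_1+a_2x_2)$. This map is surjective onto a surface, a contradiction.

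So a non-ordinary point of codimension two lies on $\Delta$, with the rational tail general and $(Z,y)$ general in a divisor of $\M_{2,1}$. There \eqref{eqtree} reads $t^q(c_q\tilde\ee_q+O(t))=0$ with $c_q$ a unit, and $\ee_q\neq0$ by Lemma \ref{jets}(iii) with $s=0$. The point is not in $Y(a)$, and for the same reason it is not in $Y(a/p)$.
\end{proof}

\subsection{Proof of Theorem \ref{genus2}}
In genus one, the only boundary divisor in $X(a)$ is $\delta_{0,\{1,\dots,n\}}$, by Proposition \ref{count}. Equation \eqref{eqtree} and the Frobenius argument above give
\[
\vDR_1(a)=\left[\DRbar_1(a)\right]+q\,\delta_{0,\{1,\dots,n\}},
\]
which is in \cite{CC} over $\mathbb C$. They also show, for $q>1$, that $\vDR_1(a)-p\,\vDR_1(a/p)$ is the class of the closure of the separable locus.

For $q=1$, combine \eqref{residual} with Proposition \ref{tame} and $\Delta^2=-\iota_*(\psi+\psi_\star)$.

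For $q>1$, subtract $p^2$ times \eqref{residual} for $a/p$ from \eqref{residual} for $a$. The first terms leave $q(p-1)\lambda\Delta$. By Proposition \ref{wild}, the second terms leave the components of $Y(a)$ not contained in $X(a/p)$. These are the components (1) and (2) on which the function is separable, and they have multiplicity one as before. Proposition \ref{wild} also identifies the sum of those of type (1) with $[\DRbar_2(a)]-p^2[\DRbar_2(a/p)]$. \hfill$\Box$

\subsection{Proof of Theorem \ref{total}}
On $\Mbar_{1,2}$ we have $\vDR_1(d,-d)=d^2\psi_1-\lambda$ and $\psi_1=\lambda+\delta_{0,\{1,2\}}$. Moreover $\mathsf E(\lambda)=\frac1{12}\delta_{01|}$ and $\mathsf E(\psi_1)=\tau$. In characteristic zero, Theorem \ref{genus2} and Tarasca's theorem give
\begin{equation}\label{DRT}
\vDR_2(d,-d)=T(d)+(d^2-1)\tau+\delta_{22}+\delta_{11|}-\lambda\delta_2 .
\end{equation}
This includes $d=1$, where the locus is empty. The identity specializes to characteristic $p$, and Theorem \ref{genus2} gives the statement for $e=0$. For $e>0$, it gives
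\begin{multline*}
\left[\DRbar_2(d,-d)\right]-p^2\left[\DRbar_2(d/p,-d/p)\right]=T(d)-p^2T(d/p)\\
-(p^2-1)(\delta_{22}+\delta_{11|})+(p-1)(p+1-q)\lambda\delta_2\\
-\Big(d^2\,\frac{p-1}{p}-p^2+1\Big)\tau-\frac{p-1}{12}\delta_{01|}.
\end{multline*}
The statement follows by induction on $e$. \hfill$\Box$

\subsection{Tests}
On curves of compact type we have $\lambda\delta_2=\frac15\delta_{1,2}\delta_2$, and \eqref{DRT} becomes
\[
\vDR_2(d,-d)-T(d)=\delta_{22}+(2d^2-1)\delta_{11|}+\Big(d^2-\frac65\Big)\delta_{1,2}\delta_2 .
\]
This agrees with the comparison derived in \cite{Tar} from Hain's formula.

Next let $d=p=2$, and push forward to $\Mbar_{2,1}$. The classes $T(2)$, $\delta_{22}$, $\lambda\delta_2$, $\tau$ map to $5(3\psi-\lambda-\delta_1)$, $\psi$, $\lambda$, $\delta_1$, while $\delta_{11|}$ and $\delta_{01|}$ map to zero. Theorem \ref{total} thus gives four times the Weierstrass class $3\psi-\lambda-\delta_1$. Indeed, a general curve of genus $2$ in characteristic $2$ has three Weierstrass points, each of multiplicity two. Once $x_1$ is fixed at one of them, there are $2\cdot2$ choices for $x_2$.

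\section{Ruling out boundary components}\label{good}

In this section we assume that none of (a)--(e) holds, and we prove that $V_p=0$. Suppose that $C$ is the general point of a component of $V_p$, with a limit twisted function.

If $g\geq5$, the failure of (e) means that $p>d$, or that $p=2$ and $d\leq3$. So Proposition \ref{limit} applies in every genus. Since $\codim C=g$, we have
\begin{equation}\label{key}
\rho+\sum_Z\varepsilon(Z)\leq0,\qquad\varepsilon(Z)\geq\max\{\nu(Z)-h(Z),\ 1+\nu(Z)-\mu(Z)\}.
\end{equation}

Suppose first that $\rho=0$. As $C$ is singular, some $Z$ has $\varepsilon(Z)\leq0$, so it meets an inseparable component. All nodes are horizontal, so the set $I$ of markings on this component is non-empty, with $a_I=0$ and $q_I>1$. For $g\geq2$ this is (b). For $g=1$, \eqref{key} forces $\nu(Z)=1$ for all $Z$. Then there is only one active component, and (a) holds.

So $\rho\geq1$, and some $Z$ has $\varepsilon(Z)<0$. Its invariants satisfy
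\begin{equation}\label{neg}
h\geq\nu+1,\qquad\mu\geq\nu+2 .
\end{equation}
As $\mu\leq d$, the second inequality excludes $p>d$, and it excludes $p=2$, $d\leq3$. Hence $2\leq g\leq4$. If $g=4$, then $p=3$ and $d\leq8$, since (d) fails. Since (b) fails, every inseparable component has a non-horizontal node.

\smallskip
\emph{The case $\rho=1$.} There are just two levels. The non-horizontal nodes of a component are all zeros or all poles, so every inseparable component carries a marking. As (b) fails, $p=2$ and the inseparable degrees are at most $2$. So $g\leq3$ and $\mu\leq2\nu$, and \eqref{neg} forces $h=g=3$, $\nu=2$, $\mu=4$.

Thus all components meeting $Z$ are inseparable. All active components are rational, and their nodes are separating. There is a single non-horizontal node, so $Z$ meets a single component $v$, at a single point. The separable part of $f_v$ is ramified at that point, so it is not a monomial. Hence $v$ carries two markings, with $a_i\equiv a_j\equiv2\pmod4$. Then (b) holds if $a_i+a_j=0$, and (c) holds otherwise.

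\smallskip
\emph{The case $\rho\geq2$.} The order at a separating node is a partial sum of $a$. If $g=4$, then $p=3$ divides no non-zero partial sum, so the non-horizontal nodes of an inseparable component are non-separating. In every case, therefore, $\sum_Zh(Z)\leq3$.

Now \eqref{key} forces $h=3$ and $\nu=1$. So $Z$ is attached to a component of inseparable degree $\mu\geq4$. If $g=4$, then $\mu\geq9>d$, which is impossible. If $g=3$, a non-horizontal node of this component is separating and has order divisible by $\mu$. So (c) holds, a contradiction. \hfill$\Box$

\section{Producing boundary components}\label{bad}

We now prove the other half of Theorem \ref{primes}.

\subsection{Dividing the equations}\label{divide}
In the setting of \S\ref{local}, let $Z$ be a general smooth tail of genus $h$ with $\mu(Z)>h$. By Lemma \ref{jets}(iii), $\ee_1,\dots,\ee_h$ is a basis. Write $\ee_j=\sum_i\ell_{j,i}\ee_i$. The $i$-th coordinate of \eqref{eq} is $t^iG_i$, where
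\begin{equation}\label{G}
G_i=\gamma_i+\sum_{j>h}\ell_{j,i}\,\gamma_j\,t^{j-i}\in\mm .
\end{equation}
Replace these $h$ equations by $G_1,\dots,G_h$. On the locus $t=0$, the new equations say that $\mu(Z)>h$.

We also need the case where $Z$ is general of genus $2$ and is attached at two general points, with the function ramified at the first and unramified at the second. Use the two classes $\ee_1$ as a basis. The second coordinate of \eqref{eq} puts $t_2$ in the ideal $(t_1^2)$. Modulo this equation, the first coordinate is $t_1G$, where $G$ is congruent modulo $t_1$ to the coefficient $\gamma_1$ at the first node. Replace it by $G\in\mm$. Again the new equations imply $\mu(Z)>h$ wherever $Z$ remains contracted.

Suppose that every contracted part of $C$ is of one of these two kinds. Let $X'\subset X$ be cut out by the $g$ equations after these replacements. Its components have dimension at least $2g-2+n$. So the general point of a component is a curve of codimension at most $g$ in characteristic zero, or at most $g-1$ in characteristic $p$.

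In characteristic zero $\nu(Z)=\mu(Z)>h(Z)$, so this curve is smooth by Proposition \ref{count}. Characteristic $p$ is excluded by the same proposition, provided that
\begin{equation}\label{crit}
\rho+\sum_Z\big(\nu(Z)-h(Z)\big)\geq0\quad\text{at every point of }X'.
\end{equation}
Hence \eqref{crit} implies that $C$ is a limit of curves of $\DR_g(a)$ in characteristic zero. If moreover $C$ is singular and has codimension $g$, it is the general point of a component of $V_p$.

\subsection{The curves}
Take the first of the conditions (a)--(e) that holds, and within it the first alternative that holds.

For (a), take a rational curve carrying all markings, with $g$ elliptic tails. For the second alternative of (b), join two rational curves marked by $I$ and $I^c$ by a curve of genus $2$, and attach $g-2$ elliptic tails to the first. The first is inseparable and the second is separable. Both strata have codimension $g$. Their general points are as in \S\ref{divide}, and \eqref{crit} holds because each $Z$ is attached at $h(Z)$ nodes.

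In the remaining cases there is a rational component $P$ on which the function is a monomial of degree $m$. General tails are attached at general points of $P$, so they have $\mu=q(m)$. The active components are arranged in one of three ways.
\begin{itemize}
\item \emph{Leg.} $P$ carries $x_i$ and meets a component carrying the other markings. Here $m=|a_i|$.
\item \emph{Chain.} $P$ joins components $R_1,R_2$ marked by $I,I^c$. Here $m=|a_I|$.
\item \emph{Triangle.} $P$ joins components $R_1,R_2$ carrying the positive and the negative markings, which also meet at a node of order $m'=d-m$.
\end{itemize}
We choose as follows.
\[
\begin{array}{llll}
\text{condition}&\text{shape}&\text{genera of the tails}&g_0\\ \hline
q(a_i)\geq3&\text{leg}&2&2\\
q(a_I)\geq4&\text{chain}&3&3\\
q(a_I)=3&\text{chain}&2,\ 2&4\\
q(m)\geq4&\text{triangle}&3&4\\
q(m)=3&\text{triangle}&2,\ 2&5
\end{array}
\]
The failure of the earlier conditions ensures that the curves are stable, and that $m<d$ for a triangle. It also ensures that some neighbour of $P$ is separable, and that in a chain or triangle the other neighbour has inseparable degree at most $2$. If all active components are rational, the curve has genus $g_0$ and $g_0$ nodes.

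We give a separable neighbour of $P$ genus $g'=g-g_0$, and take it general in a component of its double ramification locus. Then $C$ has genus and codimension $g$. This locus is non-empty. Indeed, the function of genus zero with the required divisor is separable of degree at least $m\geq3$, so we can identify $g'$ pairs of points, each in a general fibre. Near the resulting nodal curve, $X$ is cut out by $g'$ equations, while its singular members have codimension greater than $g'$ by Proposition \ref{count}.

It remains to check \eqref{crit}. For $C$ itself, $\rho=\sum(h(Z)-1)$. So \eqref{crit} holds at the points of $X'$ where no non-horizontal node is smoothed. If a node between $P$ and a separable neighbour is smoothed, the remaining tails lie on a separable component and have $\nu=\mu>h$. The only other possibility is that just the node between $P$ and an inseparable neighbour is smoothed. Then $p=2$ and $\rho=1$. There is at most one tail, and it has $h=3$ and $\nu\geq\mu/2\geq2$. This proves \eqref{crit}, and completes the proof of Theorem \ref{primes}. \hfill$\Box$

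\section{Multiplicities in genus $3$ and $4$}\label{mult}

\begin{proof}[Proof of Theorem \ref{genus34}]
Let $C$ be the general point of a component of $V_p$. As $g\leq4$, the inequalities \eqref{key} hold, and some contracted part meets an inseparable component. By hypothesis, an inseparable component carries no marking. It therefore has neighbours on a higher and on a lower level, and $c\geq3$. For $g=4$, its non-horizontal nodes are non-separating. So $\sum h(Z)\leq3$ in both cases.

Now \eqref{key} forces $c=3$, $c'=0$, and a single contracted part, which is a tail of genus $3$ on an inseparable component $P$. Thus there are three active components, all rational. They form a chain for $g=3$ and a triangle for $g=4$. So $C$ is the general point of $\Theta_I$ or $\Theta'_I$, for some $I$ with $a_I>0$.

Conversely, let $C$ be such a general point. For $g=3$, its twisted function has $m=a_I$. For $g=4$, there is one up to scaling for each $0<m<a_I$, with $m'=a_I-m$. Consider a branch at $C$ of the closure from characteristic zero, and an arc through its general point. The limit twisted function of the arc determines $m$. For $g=4$, the elements $(s_1s_2)^m$ and $s_3^{m'}$ have the same valuation on the arc, for this $m$ only, and the arc lifts to the corresponding chart $S$. Since $t\neq0$ on the arc, the equations $G_1,G_2,G_3$ of \eqref{G} vanish on it.

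Put $r=q(m)$. If $r\leq3$, then $G_r$ is a unit, and there is no such branch. If $r\geq4$, both ends $R_1,R_2$ being separable, \S\ref{bad} shows that all components of the complete intersection $X'\subset S_0$ are such branches. They are reduced, because $\DR_g(a)$ is smooth in characteristic zero. So the multiplicity of the stratum in $V_p$ is the sum over $m$ of its multiplicities in $X'\otimes k$.

We compute in characteristic $p$. Choose a coordinate $w$ on $P$ with the tail at $0$ and the other nodes at $\infty$ and $1$, so that $f_P=(1-w)^m$. The coordinates on the three branches opposite to $P$ are
\[
z=t/w,\qquad z_1=s_1w,\qquad z_2=s_2w/(1-w).
\]
A function on the formal neighbourhood of $P$ is a sum of power series in these three coordinates. So
\[
\varphi=(1-w)^m\big(U(z)+U_1(z_1)+U_2(z_2)\big),
\]
where $U$ has no constant term and has coefficients in $\mm$.

The linear coefficient $\alpha_i$ of $U_i$ is a unit. Indeed, since $p\mid m$, it reduces to a non-zero multiple of the value at the node of the logarithmic differential of the function on the adjacent end. This differential is non-zero and does not depend on the position of the node, which is general.

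Since $(1-w)^m$ is a polynomial in $w^r$, the coefficient $\gamma_r$ is a unit, and $\gamma_j\in(s_1,s_2)+\mm t^{r-j}$ for $0<j<r$. Let $\mathfrak b=(s_1,s_2,t^{r-3})$. Expanding \eqref{G} modulo $\mm\mathfrak b$, we find
\[
G_1\equiv\alpha_1s_1+\alpha_2s_2,\qquad G_2\equiv\alpha_2s_2,\qquad G_3\equiv\alpha_2s_2+\ell_{r,3}\gamma_rt^{r-3}.
\]
By Lemma \ref{jets}(iii), $\ee_1,\ee_2,\ee_r$ are independent, so $\ell_{r,3}$ is a unit. Hence $(G_1,G_2,G_3)=\mathfrak b$ by Nakayama's lemma.

For $g=3$, the multiplicity is therefore $r-3$. For $g=4$, the fourth equation eliminates $u$, and the equation of $S$ becomes $s_3^{m'}=0$. The multiplicity is then $m'(r-3)$.
\end{proof}

\end{document}
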